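\documentclass[a4paper,twocolumn,aps]{revtex4-2}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\newcommand{\I}{\mathrm{i}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Soft goofy transformations and the limits of Higgs mass protection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}\noindent
We determine which goofy transformations yield parameter relations that are stable to all orders, for arbitrary renormalizable gauge theories of scalars and fermions. Stability holds if and only if the scalars with flipped kinetic terms decouple from all other scalars and from all fermion masses. We also prove that no goofy transformation, and no other linear selection rule, can prohibit the Higgs mass term while allowing masses in the same interacting sector, unless these form a tachyonic scalar mass matrix.
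\end{abstract}
\maketitle

\textit{Introduction.--}
Ferreira, Grzadkowski, Ogreid, and Osland (FGOO)~\cite{FGOO} found parameter relations in the two-Higgs-doublet model (2HDM) that are stable under the renormalization group (RG), although no ordinary symmetry enforces them. The relations follow from \textit{goofy} transformations, which, unlike \textit{regular} ones, change the kinetic terms~\cite{Normal}. Flipping the sign of the Higgs kinetic term also flips the Higgs mass term, and the flip can be extended to the Standard Model (SM) fermions such that the Yukawa couplings survive~\cite{Hierarchy,dBGI}. This has been proposed as a way to address the electroweak hierarchy problem.

The proposal leaves two questions open. The first is when the explicit breaking by the kinetic terms is \textit{soft}, meaning that the RG never generates a prohibited coupling. Ref.~\cite{Hierarchy} gives an empirical rule, according to which global sign flips are soft in the absence of trilinear couplings while relative flips are hard, and it notes that a general theorem is missing. Particular stable relations have been explained by complexification~\cite{HaberFerreira} and by scaling spurions~\cite{Pilaftsis}. All-order stability has been proven for the 2HDM with CP2, CP3 or $\mathrm{SO}(3)$ invariant Yukawa couplings~\cite{Chacko}, and further models with fermions have been tested at two or three loops~\cite{GO,Fermions,3HDM}. Outer automorphisms constrain the beta functions of any theory~\cite{Outs}, but softness remains a separate step~\cite{ERG}. To our knowledge, no necessary and sufficient condition has been given.

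The second question is whether a heavy scale can be present without feeding into the Higgs mass, as suggested in~\cite{Hierarchy}. Ref.~\cite{ERG} exhibits a stable mass gap in a toy model, whose two scalars are, however, decoupled.

Here we answer both questions for all renormalizable theories. Theorem~1 characterizes the soft goofy transformations. It allows for fermions, cubic couplings, relative sign flips, and any gauge group, and it establishes the all-order stability of all SM examples of~\cite{Hierarchy,dBGI}. Theorem~2 answers the second question in the negative, for soft and hard breaking alike, with tachyonic masses as the only exception. Both rest on a positivity property: whenever two scalars are linked by any chain of interactions, a portal between them is generated with a coefficient that cannot cancel.

\textit{Goofy transformations.--}
Consider real scalars $\phi_a$ and left-handed Weyl fermions $\psi_i$ with a compact, anomaly-free gauge group. Besides their canonical gauge-kinetic terms, the Lagrangian contains
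\begin{align}
\mathcal{L}&\supset-\tfrac14(g^{-2})_{AB}F^A_{\mu\nu}F^{B\mu\nu}-V-\tfrac12\left(\psi^{\mathrm T}M\psi+\mathrm{h.c.}\right),\notag\\
M&=m+y_a\phi_a\;,\\
V&=\ell_a\phi_a+\tfrac12\mu^2_{ab}\phi_a\phi_b+\tfrac1{3!}h_{abc}\phi_a\phi_b\phi_c\notag\\
&\quad+\tfrac1{4!}\lambda_{abcd}\phi_a\phi_b\phi_c\phi_d\;.\notag
\end{align}
The matrix $g^{-2}$ includes abelian kinetic mixing. We ignore $\theta$ angles and the vacuum energy, and denote all couplings collectively by $c$. The $\overline{\mathrm{MS}}$ beta functions $\beta(c)$ are polynomial at each loop order, respect mass dimensions, and are covariant under regular transformations.

By a \textit{linear selection rule} we mean a set of homogeneous real-linear conditions, each of which involves only one of the types $g^{-2},y,m,\ell,\mu^2,h,\lambda$. Its solutions form a \textit{family} $\F$, which we require to admit a positive $g^{-2}$. The family is \textit{stable} if $\beta(c)\in\F$ at every order for all $c\in\F$. Each type of coupling can be rescaled independently within $\F$. Hence, in a stable family, every part of $\beta$ with a definite degree in each type lies in $\F$ by itself. We use this fact throughout.

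A transformation $G$ acts on $\phi$ by a unitary, possibly complex, matrix $G_s$. On the fermions it acts as in~\cite{Hierarchy},
\begin{equation}
(\psi,\psi^*)\mapsto(A\psi,B^*\psi^*)\quad\text{or}\quad(C\psi^*,D^*\psi)\;,
\end{equation}
with unitary matrices, for flavor- or CP-type transformations. Parity is implied in the second case. The gauge fields transform by an automorphism that is compatible with the action on matter. The kinetic terms are then multiplied by
\begin{equation}
\sigma_s=G_s^{\mathrm T}G_s\;,\qquad \sigma_f=B^\dagger A\quad\text{or}\quad C^{\mathrm T}D^*\;.
\end{equation}
Both matrices are unitary and commute with the gauge group, and $G$ is regular if both are trivial. We do not require them to be hermitean. Transformations that involve $\partial_\mu\mapsto-\I\partial_\mu$~\cite{FGOO,dBGI} are therefore included, with $\sigma_s=-1$ and $\sigma_f=\pm\I$, since their space-time part does not affect the non-derivative terms.

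Being symmetric and unitary, $\sigma_s$ is diagonalized by a real rotation. We choose a basis in which $\sigma_s$ and $\sigma_f$ are diagonal, with entries $\sigma_a$ and $\sigma_i$. Let $\rho_{s,f}=\sqrt{\sigma_{s,f}}$, with $\sqrt1=1$ and $\sqrt{-1}=\I$. Let $\rho$ be the transformation that multiplies $\phi_a$ by $\rho_a$, and \textit{both} $\psi_i$ and $\psi_i^*$ by $\rho_i$. Then $O:=G\rho^{-1}$ is unitary and preserves the kinetic terms, so it is regular.

We write $c\circ G$ for the couplings obtained by substituting $G$ into the Lagrangian, ignoring the change of the matter kinetic terms. Invariance under $G$ reads
\begin{equation}\label{eq:inv}
c\circ O=c\circ\rho^{-1}\;.
\end{equation}
The left side describes a hermitean Lagrangian. Thus $\rho$ must multiply each non-zero entry of $V$ and $M$ by a real number, which means
\begin{equation}\label{eq:legs}
\prod_{\text{legs}}\sigma=1\qquad\text{for every non-zero coupling.}
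\end{equation}

A \textit{sector} is a gauge-invariant subspace of the scalars and fermions that shares no quartic coupling, no Yukawa coupling, and no gauge boson with its orthogonal complement. We call a sector \textit{even} if neither $m$ nor $h$ has a leg in it. A theory without proper sectors is \textit{connected}.

Let $\G$ be any set of regular and goofy transformations, and let $\F_\G$ be the family of couplings invariant under all of them. To exclude trivial cases, we assume that no scalar direction is free of interactions throughout $\F_\G$.

\medskip\noindent
\textbf{Theorem 1.} \textit{The family $\F_\G$ is stable if and only if the following holds for each $G\in\G$. All $\sigma_a$ equal $\pm1$, and in every theory of $\F_\G$ the scalars with $\sigma_a=-1$ are exactly the scalars of an even sector. There is no condition on $\sigma_f$.}
\medskip

We first prove sufficiency. The idea of combining regular covariance with dimensional analysis is taken from~\cite{Normal,Pilaftsis,Chacko}. Fix $G$ and $c\in\F_\G$, and let $\Sigma$ be the even sector. By~\eqref{eq:legs}, $\Sigma$ has no linear term and no mass mixing with its complement. So it is completely decoupled, and $\mu^2$ is its only dimensionful coupling. Equation~\eqref{eq:legs} also says that $c$ is invariant under the \textit{regular} transformation $\hat\sigma$ given by $\phi\mapsto\sigma_s\phi$, $\psi\mapsto\sigma_f\psi$. These properties pass to $\beta(c)$. Indeed, no diagram leaves $\Sigma$, no coupling of odd dimension can be built from $\mu^2$, and $\hat\sigma$ is an ordinary symmetry.

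Let $\Delta$ flip the sign of $\mu^2$ in $\Sigma$. Let $O'$ be the regular transformation that fixes the scalars and maps $\psi\mapsto\omega\rho_f\psi$, where $\omega=\e^{\I\pi/4}$ on the fermions of $\Sigma$ and $\omega=1$ on the others. Any couplings with the properties just listed obey
\begin{equation}\label{eq:key}
c\circ\rho^{-1}=c\circ\rho=(\Delta c)\circ O'\;.
\end{equation}
The first equality holds because $\rho$ acts on them by signs. For the second, note that $\rho$ changes $V$ only through $\Delta$. Both sides map $m\mapsto\rho_f^{\mathrm T}m\rho_f$ and $y_a\mapsto\rho_a\,\rho_f^{\mathrm T}y_a\rho_f$, because $\omega^2=\I$ replaces the factor $\rho_a=\I$ of a flipped scalar. The conjugate couplings agree since both sides are hermitean.

Dimensional analysis in $\Sigma$ gives $\beta(\Delta c)=\Delta\beta(c)$. Using~\eqref{eq:inv}, and applying~\eqref{eq:key} to $c$ and to $\beta(c)$, we find
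\begin{align}
\beta(c)\circ O&=\beta(c\circ O)=\beta\big((\Delta c)\circ O'\big)\notag\\
&=\big(\Delta\beta(c)\big)\circ O'=\beta(c)\circ\rho^{-1}\;.
\end{align}
Hence $\beta(c)$ is invariant under $G$ at every order, which proves sufficiency.

As a by-product, the goofy relations are expressed through two regular transformations, $\hat\sigma$ and $\widetilde O:=O\,O'^{-1}$, as
\begin{equation}\label{eq:normal}
c\circ\hat\sigma=c\;,\qquad c\circ\widetilde O=\Delta c\;.
\end{equation}

\textit{Unavoidable portals.--}
Necessity requires a statement about arbitrary stable families.

\medskip\noindent
\textbf{Lemma.} \textit{Let $\F$ be stable, and let $N$ be a gauge-invariant subspace of the scalars with orthogonal complement $R$. Assume that (i) no $\lambda\in\F$ has legs in both $N$ and $R$, and (ii) no $\mu^2\in\F$ has an $N$ block that is semidefinite and non-zero. Then, in every theory of $\F$, the space $N$ is the scalar content of an even sector.}
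\medskip

We start from the one-loop result~\cite{CW,Martin}
\begin{equation}\label{eq:oneloop}
16\pi^2\beta_V=\tfrac12\tr V''^{\,2}-\tr(MM^\dagger)^2+\tfrac32\tr w_s^2+\dots
\end{equation}
Here $V''$ is the Hessian and $w_s^{AB}=\phi^{\mathrm T}T^AT^B\phi$ is the gauge boson mass matrix. The hermitean generators $T^A$ include the gauge couplings. The dots are anomalous dimension terms of order $y^2V$ and $g^2V$.

\textit{(a) Cubic couplings.} The part of~\eqref{eq:oneloop} of order $h^2$ is the semidefinite mass matrix $h_{acd}h_{bcd}$. By (ii) its $N$ block vanishes, so $h$ has no leg in $N$.

From now on we set $V=0$, which keeps us in $\F$. We write $m=y_0\phi_0$ with a neutral, non-propagating scalar $\phi_0$ that we count as part of $R$. By a \textit{portal} we mean a part of $\beta_V$, of definite order in $g$ and in $M$, that is quadratic in both $\phi_N$ and $\phi_R$. A portal of definite sign must vanish. Its value at $\phi_0=0$ is zero by (i), its $\phi_0^2$ coefficient is zero by (ii), and a semidefinite form with vanishing diagonal blocks is zero.

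\textit{(b) Yukawa couplings.} Split $M=M_N+M_R$ according to the scalars, and let $Z=M_NM_R^\dagger$. As $M_N$ and $M_R$ are symmetric, the portal in $\tr(MM^\dagger)^2$ is
\begin{equation}
4\tr ZZ^\dagger+2\,\mathrm{Re}\tr Z^2\;\geq\;2\tr ZZ^\dagger\;.
\end{equation}
It has a definite sign, so $Z=0$ for all $\phi$. Let $\Psi_N$ be the span of the spaces $(\ker y_a)^\perp$ with $a\in N$, and define $\Psi_R$ likewise. These spaces are gauge invariant, and $Z=0$ says that they are orthogonal. The remaining fermions have only gauge interactions, and we call them \textit{messengers}.

\textit{(c) Gauge chains.} Decompose $N$, $\Psi_N$, $R$, $\Psi_R$, and the messengers into irreducible gauge multiplets $X$ of dimension $d_X$. Let $S_X^{AB}=\tr_XT^AT^B$, which is a positive semidefinite matrix. Two multiplets exchange a gauge boson if and only if
\begin{equation}
\tr(S_XS_{X'})=\tr\big(T^A_X\otimes T^A_{X'}\big)^2>0\;,
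\end{equation}
and we then call them \textit{adjacent}. We choose $g$ generic in $\F$, so that all pairs that are adjacent for some allowed $g$ are adjacent.

Suppose that no path of adjacent multiplets joins $N\oplus\Psi_N$ to $R\oplus\Psi_R$. Then $N\oplus\Psi_N$, together with the messengers it can reach, is the desired even sector for all allowed $g$. Otherwise, let $n\geq1$ be the length of the shortest such paths, and let $f\in\{0,1,2\}$ be the least number of fermionic endpoints among them. We will obtain a contradiction by computing the portal of order $g^{4n}M^{2f}$, working in Landau gauge with constant $\phi$.

Sort the multiplets into layers $0,\dots,n$ by their distance from $N\oplus\Psi_N$, putting all more distant ones into the last layer. The intermediate layers contain only messengers, and matter lines never change their layer. A connected cluster of gauge and ghost lines attaches only to mutually adjacent multiplets, so it touches at most two consecutive layers.

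Consider a one-particle irreducible diagram that depends on both $\phi_N$ and $\phi_R$. Consecutive layers must be joined by at least two clusters, or by one cluster with at least two attachments on each side. This costs at least $g^4$, with equality only for two bare propagators. At order $g^{4n}$, each intermediate layer therefore consists of either one messenger box, or two messenger bubbles that each turn an incoming gauge boson into an outgoing one.

The bubbles cancel. Multiplets in layers $j-1$ and $j+1$ are not adjacent. They share no simple gauge factor, and their abelian charge vectors obey $q^{\mathrm T}g^2q'=0$. Only multiplets of layer $j$ couple to both of them. The sum of bubbles is thus proportional to $q^{\mathrm T}g^2b\,g^2q'$, where $b$ is the one-loop beta function of $g^{-2}$. Stability puts $g^{-2}+\epsilon b$ in $\F$, so genericity implies $q^{\mathrm T}(g^{-2}+\epsilon b)^{-1}q'=0$ for small $\epsilon$. Differentiating at $\epsilon=0$ shows that the sum vanishes.

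What remains are chains of boxes along shortest paths. By the minimality of $f$, each end of a chain is either a seagull vertex or a fermion loop with two insertions of $M$. Scalar exchange at an end vanishes in Landau gauge. At a fermionic end, the scalars of that side are neutral under the attached gauge bosons, since otherwise a shortest path with fewer fermionic ends would exist. So $M$ acts there as an invariant mass.

The superficially divergent subgraphs have four gauge legs from two different links, or two gauge and two background legs. Gauge invariance admits no counterterm for them, because the generators of different links commute and the background is neutral under the legs in question. The sum of diagrams thus has only an overall logarithmic divergence.

\textit{(d) Evaluation.} We need one published result. Take a Dirac fermion of unit charge and mass $m$ that also couples, with strength $e$, to a second vector field with Euclidean propagator $1/k^2-w/k^4$. Normalize its vacuum polarization such that the inverse photon propagator is $p^2(1+\Pi)$. The terms of order $m^2$ and of order $e^2w$ are
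\begin{align}
\Pi(p^2)&\supset-\frac{1}{12\pi^2p^2}\left[6m^2+\frac{3e^2}{16\pi^2}\,\kappa\,w\right],\label{eq:CNZ}\\
\kappa&=\tfrac{32}{3}-8\zeta(3)\approx1.05\;.\notag
\end{align}
This is Eq.~(26) of~\cite{CNZ} without its color factors. Both terms are finite and free of logarithms, so both act like a contribution to the squared photon mass.

A Weyl fermion gives half of the Dirac result. Parity-odd terms drop out, because only one momentum is left after the integration. A fermionic end therefore supplies the mass matrix
\begin{equation}
w_f^{AB}=-\frac{1}{4\pi^2}\,\mathrm{Re}\tr\big(M^\dagger M\,T^AT^B\big)\;,
\end{equation}
and a scalar end supplies $w_s$. In a box, the incoming and outgoing generators share no simple factor, so their trace factorizes. The box of a messenger $X$ thus converts a mass matrix according to
\begin{equation}
w\;\mapsto\;-\frac{2\kappa}{(16\pi^2)^2}\,\frac{\tr(S_Xw)}{d_X}\,S_X\;.
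\end{equation}
The last integration is the same as in the third term of~\eqref{eq:oneloop}. The portal is therefore
\begin{multline}\label{eq:portal}
16\pi^2\beta_V\supset3\left(\frac{-2\kappa}{(16\pi^2)^2}\right)^{n-1}\\
\times\sum\frac{\tr(w_NS_1)\tr(S_1S_2)\cdots\tr(S_{n-1}w_R)}{d_1\cdots d_{n-1}}\;.
\end{multline}
Here $w_{N,R}$ stand for $w_s$ or $w_f$, evaluated on $\phi_{N,R}$. The sum runs over the messengers $X_1,\dots,X_{n-1}$ and over the choices of ends with $f$ factors $w_f$. For $n=1$ the summand is $\tr(w_Nw_R)$.

Every factor is the trace of a product of two semidefinite matrices, with $w_s\geq0$ and $w_f\leq0$. All terms hence have the same sign, $(-1)^{n-1+f}$. They do not all vanish. Summing $\phi_N$ over an orthonormal basis turns $w_s$ into $S_N$. It turns $w_f$ into a matrix with the same range as $S_{\Psi_N}$, because $\sum_{a\in N}y_a^\dagger y_a$ is positive definite on $\Psi_N$. The same holds for $R$, so every shortest path with $f$ fermionic ends contributes. We have found a non-zero portal of definite sign, and this contradiction proves the Lemma.

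\textit{Necessity of the criterion.--}
Let $\F_\G$ be stable and $G\in\G$. Any allowed potential obeys $V(G_s\phi)=V(\phi)$, and hence $V''(G_s\phi)=G_s^{-\mathrm T}V''(\phi)\,G_s^{-1}$. By~\eqref{eq:oneloop}, the polynomial $Q=\tr V''^{\,2}$ must be invariant as well. For real $\phi$ this gives
\begin{equation}
0=Q(\phi)-Q(G_s\phi)=\sum_{a,b}\left(1-\sigma_a^*\sigma_b^*\right)V''_{ab}(\phi)^2\;.
\end{equation}
The real part of each term is non-negative, so $V''_{ab}=0$ unless $\sigma_a\sigma_b=1$. For a cubic or quartic coupling this applies to every pair of legs. All its legs must then have the same $\sigma_a$, equal to $+1$ or $-1$.

A scalar with a Yukawa or gauge coupling acquires a term $\phi_a^4$ from the second or third term of~\eqref{eq:oneloop}, and these terms must be allowed separately. Thus $\sigma_a=\pm1$ for all scalars. The space $N$ with $\sigma_a=-1$ satisfies assumption (i) of the Lemma.

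Next, $\mu^2=G_s^{-\mathrm T}\mu^2G_s^{-1}$ implies $\tr\mu^2=\tr(\mu^2\sigma_s^{-1})$, that is,
\begin{equation}\label{eq:trace}
\tr_N\mu^2=0\;.
\end{equation}
A traceless semidefinite matrix is zero, so assumption (ii) holds too. The Lemma provides the even sector, which completes the proof of Theorem~1.

\textit{Heavy scales.--}
We now drop all reference to a transformation. The Higgs doublet $H$ is regarded as a gauge-invariant subspace of the scalars.

\medskip\noindent
\textbf{Theorem 2.} \textit{Let $\F$ be any stable family in which the $H$ block of $\mu^2$ vanishes. Then, in every theory of $\F$, the Higgs lies in an even sector whose scalar mass matrix is either zero or has eigenvalues of both signs.}
\medskip

Let $N$ be a gauge-invariant subspace of least dimension that contains $H$ and satisfies (i). The space of all scalars satisfies (i), so $N$ exists. It is enough to show that $N$ also satisfies (ii).

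Suppose it does not. Among the mass matrices $P\in\F$ with a non-zero block $P_N\geq0$, pick one for which $P_N$ has maximal rank. The $H$ block of $P$ vanishes, so $H$ lies in $N':=\ker P_N$. This is a proper, gauge-invariant subspace of $N$.

For a mass matrix $P$ define $D_P=P_{cd}\,\partial_c\partial_d$, and let $U\in\F$ be any quartic potential. The first term of~\eqref{eq:oneloop} shows that $\F$ is closed under two operations: it contains the mass term $D_PU$, and it contains the quartic $\tr U''^{\,2}$. With subscripts on $U$ denoting derivatives, we have
\begin{align}
\tfrac12D_P\tr U''^{\,2}&=D_{P'}U+W\;,\label{eq:sunset}\\
P'=(D_PU)''\;,\qquad W&=P_{cd}\,U_{abc}\,U_{abd}\;.\notag
\end{align}
The left side of~\eqref{eq:sunset} and $D_{P'}U$ both lie in $\F$, so the mass term $W$ does too.

For $\phi\in N$, property (i) confines all indices in $W$ to $N$. Thus $W$ is positive semidefinite on $N$. It must vanish on $N'$, because otherwise adding it to $P$ would raise the rank of $P_N$. This means that $U$ has no coupling with one leg in $N'$ and another in the range of $P_N$. As $U$ was arbitrary, $N'$ satisfies (i), in contradiction with the minimality of $N$. Hence (ii) holds, and the Lemma proves Theorem~2.

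\textit{Discussion.--}
For a connected theory, Theorem~1 leaves two soft cases. If $\sigma_s=+1$, the goofy relations are those of regular symmetries. If $\sigma_s=-1$, the breaking is soft exactly when no fermion mass is allowed. Every transformation with $\sigma_s=-1$ and $\sigma_f=\pm\I$ is soft, since~\eqref{eq:legs} then prohibits all fermion masses. This proves all-order stability, including Yukawa couplings, for every renormalizable model that is invariant under the imaginary rescaling of space-time. The SM transformations of~\cite{Hierarchy} are soft as well, because the gauge symmetry prohibits fermion masses.

The empirical rule of~\cite{Hierarchy} needs two amendments. Relative flips among \textit{fermion} kinetic terms are harmless. On the other hand, a global flip can be hard without any trilinear coupling. For example, $(\psi,\psi^*)\mapsto(\psi,-\psi^*)$ flips the kinetic terms of a vector-like singlet lepton with hypercharge $Y$, yet allows its mass $m$. For $V\supset\mu_H^2H^\dagger H$, Eq.~\eqref{eq:portal} with $n=f=1$ gives
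\begin{equation}\label{eq:VLL}
\beta_{\mu_H^2}\supset-\frac{12\,g'^4\,Y^2\,|m|^2}{(16\pi^2)^2}\;,
\end{equation}
which is the familiar two-loop sensitivity to charged matter~\cite{FPS}.

Relative flips among \textit{scalars} are soft only if the two groups of scalars decouple completely. That decoupled sectors are technically natural is well known~\cite{Foot}. What we have shown is that the decoupling in the toy model of~\cite{ERG} cannot be avoided.

No check at a fixed loop order can replace the criterion, as the portal~\eqref{eq:portal} arises at $2n-1+f$ loops. Take the gauge group $\mathrm{SU}(2)^n$, with a flipped scalar doublet of the first factor and an unflipped doublet of the last. Link neighboring factors by bifundamental fermions, whose masses are prohibited by a regular chiral symmetry. The goofy relations of this model hold through $2n-2$ loops and fail at the next order.

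Equation~\eqref{eq:normal} also settles the relation to flavor and CP in the SM. Suppose that $G$ flips $H$ and allows the measured quark Yukawa matrices. Then $\hat\sigma$ and $\widetilde O$ are regular symmetries of these matrices. The quark masses are distinct and non-zero, and the mixing matrix violates CP. Up to gauge transformations, the only such symmetry is therefore baryon number. So $G$ is of flavor type, puts no constraint on $Y_{u,d}$, and has flavor universal factors
\begin{equation}
\sigma_Q=z\;,\qquad\sigma_u=\sigma_d=-1/z\;,\qquad|z|=1\;.
\end{equation}
The first example of~\cite{Hierarchy} has $z=1$, and the transformation of~\cite{dBGI} has $z=\pm\I$. All values of $z$ define the same renormalizable theory. More generally, any relation that a soft goofy transformation imposes on dimensionless couplings is also imposed by regular symmetries.

Theorem~2 covers hard breaking, too. Admitting every operator that the RG generates, with a free coefficient, enlarges $\F_\G$ to a stable family. In a connected theory, a single fermion mass, cubic coupling, or non-zero $\mu^2\geq0$ then forces the Higgs mass term into that family. In particular, if the origin of field space is a minimum of $V$, a prohibited Higgs mass term implies that the Higgs sector has no dimensionful coupling at all. The tachyonic exception does occur, for instance for a singlet with mass term $S^2+S^{*2}$~\cite{dBGI}.

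It remains to ask what happens once the tachyon condenses. Consider a connected theory with a soft transformation that has $\sigma_s=-1$, and let $v$ be a minimum of $V$. By~\eqref{eq:trace}, the tree-level scalar masses obey
\begin{equation}
\sum_k m_k^2=\tfrac12\,\lambda_{aabc}\,v_bv_c\;.
\end{equation}
Fermion and gauge boson masses are proportional to $v$ as well. No state can thus be parametrically heavier than the condensate, which generalizes the absence of a decoupling limit in the model of FGOO~\cite{FGOO}.

Now let $\mathcal H$ be a subspace of scalars that contains $H$ and is invariant under the gauge group and all the transformations $O$. Assume that the heavy condensate is orthogonal to $\mathcal H$. Since $G_s=O$ or $G_s=\I O$ for each $G\in\G$, the operator
\begin{equation}
\delta\,\big(\phi_{\mathcal H}^{\mathrm T}\phi_{\mathcal H}\big)\big(\phi_\perp^{\mathrm T}\phi_\perp\big)
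\end{equation}
is always allowed. It shifts the Hessian on $\mathcal H$ by $2\delta v^2$, while the stationary point and the other blocks stay fixed. The Higgs mass is then a free parameter, with the portal supplying its counterterm. Refs.~\cite{Hierarchy,dBGI} already observed that a sizable portal limits $v$. Here we find that no soft goofy transformation can remove that portal. Moreover, Eq.~\eqref{eq:portal} depends on $m$ and $y_av_a$ only through their sum, so a lepton mass that arises from the condensate also gives~\eqref{eq:VLL}. This argument does not apply if $H$ and the condensate lie in one multiplet, as they do for a pseudo-Nambu-Goldstone Higgs.

Our results are perturbative and concern renormalizable theories. They do not address higher-dimensional operators or gravity. They also do not constrain supersymmetry, which relates couplings of different types and is not a linear selection rule in our sense.

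\textit{Conclusions.--}
We have given a necessary and sufficient condition for the all-order stability of goofy parameter relations in any renormalizable gauge theory. The scalars with flipped kinetic terms must belong to a decoupled sector without fermion masses. The relations are then those of regular flavor or CP transformations, combined with a sign flip of the squared scalar masses in that sector.

For the hierarchy problem the outcome is restrictive. Goofy transformations do prohibit the Higgs mass term to all orders, and they can do so in the presence of a scalar mass matrix. That matrix is necessarily tachyonic, and no linear selection rule can do better. After a separate multiplet condenses, the sensitivity to the heavy scale returns through a portal that the transformation allows. A goofy solution of the hierarchy problem therefore needs a further ingredient, such as a Higgs that shares a multiplet with the condensate, or physics outside renormalizable perturbation theory.

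\end{document}
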